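\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\eps}{\varepsilon}
\newcommand{\proc}[1]{\textnormal{\scshape#1}}

\title{Using Bitmaps to Solve the Dictionary Problem \\ (In External Memory)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Iacono and
P\u{a}tra\c{s}cu that, for $\max\{\lg\lg n, \log_M n\} \le \lambda \le B$,
an external memory dictionary can have update time $O(\lambda/B)$ and
query time $O(\log_\lambda n)$ with high probability.

The data structure is a tree of plain bitmaps over a log of recent
updates. A query is a depth-first search, and updates merge sorted
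lists on a fixed schedule. The simplification comes from the hash
codes: the fingerprint of a key at a node is obtained by hashing the
key together with the name of that node, then with the name of its
parent, and so on upwards. One counting lemma then bounds the false
positives, even when keys are overwritten or deleted many times.
\end{abstract}

\section{Introduction}

\paragraph{The case for buffered hashing.}
A dictionary stores up to $n$ keys with associated data, and supports
insertions, deletions and lookups. Inserting a key that is already
present overwrites its data. In the external memory model
\cite{AV}, time is the number of transfers of $B$-word pages between
memory and a cache of $M$ words. A word has $w \ge \lg n$ bits, and a
key and its data fit in $O(1)$ words. As in \cite{IP}, we assume
$B \ge \lg n$, $M \ge B^{1+\eps}$ and $n \ge M^{1+\eps}$ for a
constant $\eps>0$.

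Since one page can carry many updates, the amortized update time $t_u$
can be far below one. Buffer trees \cite{Arge,BF} reach
$t_u = O(\frac{\lambda}{B}\lg n)$ with query time
$t_q = O(\log_\lambda n)$, using only comparisons. Iacono and
P\u{a}tra\c{s}cu discovered that hashing removes the factor $\lg n$.

\begin{theorem}[Iacono and P\u{a}tra\c{s}cu \cite{IP}]\label{thm:ip}
If $\max\{\lg\lg n, \log_M n\} \le \lambda \le B$, there is a Las Vegas
dictionary with $t_u = O(\lambda/B)$ and $t_q = O(\log_\lambda n)$ with
high probability.
\end{theorem}

Their structure is a buffer tree whose nodes are recursively defined
gadgets. The simplest later proof that we know is by Conway,
Farach-Colton and Shilane \cite{CFS}. Their \emph{bundle of arrays} is
very simple, but needs $\lambda = \Omega(\lg n/\lg\lg n)$. For the
whole range of $\lambda$, they give the \emph{bundle of trees} (BOT),
which logs the updates and routes a query down to the right part of
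the log by prefixes of its hash code.

\paragraph{The false positive barrier.}
To meet the update bound, the fingerprints stored at a node of such a
tree have to be derived from short fingerprints stored lower down.
The natural choice is to give each key one hash code and use longer
prefixes of it at higher nodes. But then a key that collides with the
query at some node also collides with it all the way down. The BOT
counters this by tracking the colliding keys individually. Each
record carries a check character and a next character, records are
reported in log order so that those of a parent and a child can be
aligned, and each node needs a searchable compressed list to hold them.

We change the hash code instead. A key gets an independent random
digit for every \emph{node}, and its fingerprint at a node is read off
the path going up from that node. A step up erases the leading digit,
so fingerprints can still be computed by merging. A step down
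prepends a fresh digit, so false positives die out by themselves. A
node now only has to know the \emph{set} of its fingerprints, and this
set is dense enough to be a bitmap. We obtain Theorem~\ref{thm:ip} in
the following form.

\begin{theorem}\label{thm:main}
Let $\max\{\lg\lg n, \log_M n\} \le \lambda \le B$ and let $c>0$ be a
constant. There is a dictionary using $O(n)$ words whose answers are
always correct. Starting from the empty set, any $t$ updates take
time $O(t\lambda/B)$, whatever the random choices. Each query takes
time $O(\log_\lambda n)$ with probability at least $1-n^{-c}$.
\end{theorem}

\begin{figure}[t]
\centering\small
\begin{tabular}{p{0.8in}|p{1.65in}|p{1.65in}|p{1.5in}}
 & Gadgets \cite{IP} & BOT \cite{CFS} & This paper \\ \hline
Shape
 & buffer tree of recursive gadgets, with base gadgets
 & routing trees over a log
 & one tree over a log, and a static B-tree \\ \hline
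A query step reads
 & logs of compressed keys, and hash tables
 & a pivot table and a gap-coded list of records
 & one row of a bitmap \\ \hline
False positives
 & shadow hashes, verified through backpointers
 & check and next characters, with aligned lists
 & no separate mechanism
\end{tabular}
\caption{Three data structures for the same trade-off.}\label{fig:compare}
\end{figure}

Figure~\ref{fig:compare} compares the three structures. Nothing in
ours can overflow, so the proof has no load balancing argument and no
Chernoff bound. It also needs no universe reduction and no special
case for repeated keys. External sorting and static B-trees are the
only results that we use without proof.

Much of the framework is borrowed. Paying for a key by the bit, so
that each of $O(\lg\lg n)$ scales costs the same, is the central idea
of \cite{IP}. The tree over a log, the routing table rewritten once
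per child, and the merging of gap-coded prefixes on a power-of-two
schedule come from \cite{CFS}. Our lists are a stripped-down form of
their character queues, and our leading digit does the job of their
check character. Trees of Bloom filters, and filters interleaved so
that they can be probed together, appear for instance in \cite{CL}.
The union bound over subtrees is the standard witness tree method, and
the explicit hash function is from \cite{AGHP}. What we believe to be
new is the fingerprint~\eqref{eq:string} and its analysis in
Lemma~\ref{lem:witness}.

\paragraph{Lower bounds.}
Extending work of Yi and Zhang \cite{YZ} and Verbin and Zhang
\cite{VZ}, Iacono and P\u{a}tra\c{s}cu also proved a cell-probe lower
bound that matches Theorem~\ref{thm:ip} whenever $t_u \le 1-\eps$.
That is a separate result, which we neither use nor reprove.


\section{Upper Bound}

Section~\ref{sec:phases} reduces the problem to searching a log.
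Section~\ref{sec:tree} defines the tree that indexes the log. Its
operations are given in \S\ref{sec:ops}, their cost in
\S\ref{sec:cost}, and the bound on false positives in
\S\ref{sec:prob}. Section~\ref{sec:all} adds up the costs.

\subsection{Preliminary reduction and deletions}\label{sec:phases}

Divide the updates into \emph{phases} of $N = \lceil n/\lambda\rceil$
updates. The contents of the dictionary at the start of the phase are
kept in a static B-tree. The updates of the phase are appended to a
\emph{log}, with their full keys and data; a deletion is an entry with
a special data value. A query for $x$ is answered from the latest log
entry with key $x$ or, if there is none, from the B-tree.

When the phase ends, we sort the log by key and time, merge it with
the leaves of the B-tree, build a new B-tree, and empty the log.
Sorting takes time $O(1+\frac{N}{B}\log_M n)$ \cite{AV}, and the rest
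takes $O(n/B)$. Both are $O(N\lambda/B)$. It remains to index the log
of a single phase.

\subsection{The tree of bitmaps}\label{sec:tree}

\paragraph{Operations.}
$\proc{Append}$ adds an entry to the log, and $\proc{Query}(x)$ returns
the latest entry with key $x$, if there is one.

\paragraph{Parameters.}
We take $B$ to be a power of two, which affects only constants. Let
$K = \lfloor M/(4B)\rfloor$; this is how many sorted runs we merge at
once. Define:
\begin{itemize}
\item the degree $d = 2^\delta$, the largest power of two with
  $d^4 \le \min\{\lambda, K\}$;
\item the stride $g$, the largest integer with $d^{4g} \le K$;
\item the height $H$, the least positive integer with $Bd^H > N$.
\end{itemize}
The assumption $M \ge B^{1+\eps}$ gives
$M/B \ge M^{\eps/(1+\eps)} \ge \lambda^\eps$. So $d$ grows with $n$,
and we may assume $d \ge 16$. Moreover $g \ge 1$, and
\begin{equation}\label{eq:param}
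\delta = \Theta(\lg\lambda), \qquad
\delta g = \Theta(\lg M), \qquad
\delta H = O(\lg n).
\end{equation}

\paragraph{The tree.}
A \emph{node} $v$ of height $i\ge0$ is an interval $[jBd^i,(j+1)Bd^i)$
of log positions, where $j \ge 0$ is an integer. We write $|v| = Bd^i$.
The nodes nest to form a $d$-ary tree, and $v_0=v, v_1, v_2, \ldots$
denote the successive ancestors of $v$. The \emph{root} is
$[0,Bd^H)$; its proper ancestors serve only as names to be hashed.

A node \emph{contains} the keys of the entries in its interval. It is
\emph{complete} if all its positions are filled, and \emph{open} if it
includes the first unfilled position. The root is always open. A leaf
takes $O(1)$ pages of the log, and the open leaf stays in cache.

\paragraph{Fingerprints.}
A \emph{digit} is a string of $3\delta$ bits. For every key $x$ and node
$v$, let $h(x,v)$ be an independent, uniformly random digit. (In
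\S\ref{sec:prob} we replace $h$ by a function that fits in cache.)
Form the concatenation
\begin{equation}\label{eq:string}
s_v(x) \;=\; h(x,v_0)\; h(x,v_1)\; h(x,v_2)\,\cdots.
\end{equation}
The \emph{fingerprint} $f_v(x)$ consists of the first $3\delta+\lg|v|$
bits of $s_v(x)$. A complete node $v$ \emph{accepts} $x$ if
$f_v(x) = f_v(y)$ for some key $y$ contained in $v$.

\paragraph{Bitmaps.}
If $v$ is a child of $p$, then $f_v(x) = az$, where $a$ is the digit
$h(x,v)$ and $z$ is the first $\lg|v|$ bits of $s_p(x)$. Note that $z$
is the same for all children of $p$. A node $p$ with at least one
complete child has a bitmap $T_p$, with a row for each of the $|p|/d$
values of $z$ and a column for each of the $d\cdot d^3$ pairs $(v,a)$:
\[
T_p[z;v,a] = 1 \iff
\text{$v$ is complete and $f_v(y) = az$ for some key $y$ contained in $v$.}
\]
A single row, of $d^4 \le \lambda$ bits, tells us which children of $p$
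accept $x$.

\paragraph{Lists.}
To fill in the bitmaps, updates keep some longer prefixes. For a
complete node $v$ and an integer $e\ge1$, the \emph{list} $L_e(v)$ is the set
of prefixes of length $\lg|v| + 4\delta e$ of the strings $s_v(y)$,
over all keys $y$ contained in $v$. We will have $e \le 2H$, so each
prefix fits in $O(1)$ words.

We regard these prefixes as integers in increasing order, and store
their number followed by the gaps between them, starting from zero.
Each gap is divided by $2^{4\delta e}$, and we write the quotient in
unary and the remainder in binary \cite{Golomb}. There are at most
$|v|$ gaps, and their quotients sum to at most $|v|$. Hence, for every
choice of $h$,
\begin{equation}\label{eq:size}
L_e(v) \text{ occupies }
O\Big(1 + \frac{|v|\,\delta e}{B\lg n}\Big) \text{ pages.}
\end{equation}

Let $R$ be the least power of two greater than $H$. We maintain:

\begin{invariant}\label{inv}
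For each $r \in \{1,2,4,\ldots,R\}$, every complete node $v$ whose height
is divisible by $r$ has its list $L_r(v)$ stored.
\end{invariant}

\subsubsection{Implementation of the operations}\label{sec:ops}

\paragraph{Query.}
Search depth-first from the root, taking later children before earlier
ones. Enter a child if it is open or accepts $x$. At a leaf, read its
log entries; if any has key $x$, return the latest one and stop. A node
that contains $x$ is open or accepts $x$, so the answer is correct for
every $h$.

\paragraph{Merging.}
The list of a node can be obtained from lists of its descendants.

\begin{observation}\label{obs:shift}
Let $\ell<e$, and let $u$ range over the $d^\ell$ nodes that are $\ell$
levels below a complete node $v$. Erasing the first $\ell$ digits of
all strings in the lists $L_e(u)$ yields the set $L_{e-\ell}(v)$.
\end{observation}

\begin{proof}
Erasing $\ell$ digits turns $s_u(y)$ into $s_v(y)$. The number of bits
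left is $\lg|u| + 4\delta e - 3\delta\ell = \lg|v| + 4\delta(e-\ell)$.
\end{proof}

\begin{lemma}\label{lem:merge}
Given at most $d^\ell$ lists, where $\ell\le g$, we can enumerate their
strings in the order of what follows the first $\ell$ digits, reading
each page of the lists at most twice.
\end{lemma}

\begin{proof}
Cut each list into runs according to the first $\ell$ digits. There are
at most $d^\ell\cdot d^{3\ell} \le K$ runs, each already in the desired
order. In one scan, note the position, length and first value of every
run, and keep the page where it starts in cache. Then merge the runs,
using one more page of cache for each. During the merge, a page is
fetched only by the one run that crosses into it from the preceding
page. We use $2KB + O(K+B) \le M/2 + o(M)$ words of cache.
\end{proof}

Dropping repeated strings as they come out of the merge, we can thus
carry out Observation~\ref{obs:shift} for any $\ell \le g$ in time
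linear in the number of input and output pages.

\paragraph{Append.}
Add the entry to the open leaf. Then, for each node $v$ that has just
become complete, from the lowest to the highest, do the following.
\begin{enumerate}
\item\label{st:leaf} If $v$ is a leaf, compute $L_R(v)$ in cache, and
  write out both the leaf and this list.

\item\label{st:list} For each $r = R/2, R/4, \ldots, 1$ that divides
  the height $i$ of $v$, build $L_r(v)$:
  \begin{itemize}
  \item If $2r$ divides $i$, scan $L_{2r}(v)$, truncating the strings
    and dropping repetitions.
  \item Otherwise $2r$ divides $i-r$, so the nodes $u$ that are $r$
    levels below $v$ have their lists $L_{2r}(u)$. Merge these upwards
    $g$ levels at a time (possibly fewer in the last round), writing
    temporary lists at the heights in between. By
    Observation~\ref{obs:shift}, the result after $r$ levels is $L_r(v)$.
  \end{itemize}

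\item\label{st:map} Let $p$ be the parent of $v$. If $v$ is its first
  child, set $T_p$ to zero. The strings of $L_1(v)$, without their last
  $\delta$ bits, are the fingerprints $az$ of the keys in $v$.
  Enumerate them in order of $z$ by Lemma~\ref{lem:merge} with
  $\ell=1$, and set the bits $T_p[z;v,a]$ in one scan of $T_p$.
\end{enumerate}
Since $R>H$, the only complete nodes with height divisible by $R$ are
leaves. So Invariant~\ref{inv} is maintained.

\subsubsection{Analysis of the tree}\label{sec:cost}

\paragraph{Update cost.}
Consider the first $t\le N$ updates of a phase. At most $2t/B$ nodes
become complete, and those of any one height have total size at most
$t$. Step~\ref{st:leaf} therefore costs $O(t/B)$ in all.

Fix a value of $r$ in step~\ref{st:list}; note that $r \le H$. The work
for this $r$ involves at most two lists per node, each of the form $L_e$
with $e\le 2r$. Each is read or written $O(1)$ times: in particular,
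$L_{2r}(u)$ is used only to build $L_r(u)$ and $L_r(u_r)$. These lists
lie at the $O(H/r)$ heights divisible by $r$, and at no more than $H/g$
heights with temporary lists. By \eqref{eq:size} and \eqref{eq:param},
the cost for this $r$ is
\[
O\Big(\frac tB + \Big(\frac Hr + \frac Hg\Big)\cdot
   \frac{t\,\delta r}{B\lg n}\Big)
\;=\; \frac tB\cdot O\Big(1+\frac rg\Big).
\]
Summing over the powers of two $r \le H$ gives
$\frac tB\cdot O(1+\lg H + H/g) = \frac tB\cdot O(\lg\lg n + \log_M n)$,
which is $O(t\lambda/B)$.

Step~\ref{st:map} costs $O(1 + d^4|v|/(B\lg n))$ for a node $v$. Since
$d^4 \le \lambda$ and $H = O(\lg n)$, its total cost is
$O(t/B + H d^4 t/(B\lg n)) = O(t\lambda/B)$.

\paragraph{Space usage.}
Reserve a fixed region of memory for every list and bitmap that is
written in a full phase, according to the size bounds just used.
Addresses are then computed rather than stored. By the same sums with
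$t=N$, the regions take $O(N\lambda/B) = O(n/B)$ pages. They are reused
in the next phase.

\paragraph{Query cost.}
The search reads $O(1)$ pages of the log at a leaf. At an internal
node, it reads at most one row of a bitmap on entering, and reads it
again on returning from each child, so no stack is needed. The length
of the log determines which nodes are open or complete. Thus the query
takes constant time per visited node.

\subsubsection{Probabilistic analysis}\label{sec:prob}

Fix the log and the query key $x$; neither depends on $h$. For a set $V$
of complete nodes, a \emph{witness map} $\phi$ assigns to each $v\in V$
a key $\phi(v)$ contained in $v$. Different nodes may get the same key.
Let $E_\phi$ be the event that $f_v(\phi(v)) = f_v(x)$ for all
$v\in V$. All nodes of $V$ accept $x$ exactly when some $E_\phi$ occurs.

\begin{lemma}\label{lem:witness}
If no node of $V$ contains $x$, then
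$\sum_\phi \Pr[E_\phi] \le (3/d^2)^{|V|}$, where the sum is over all
witness maps for $V$.
\end{lemma}

\begin{proof}
Fix all digits $h(x,\cdot)$. An event $E_\phi$ then just prescribes the
values of some bits of the digits $h(\phi(u),u_j)$, for $u\in V$ and
$j\ge0$. We use induction on $|V|$, the empty case being trivial. Let
$v$ be a node of least height in $V$, and let $\psi$ be any witness map
for $V\setminus\{v\}$. It suffices to show that
\begin{equation}\label{eq:step}
\sum_y \Pr\big[f_v(y) = f_v(x) \bigm| E_\psi\big] \;\le\; 3/d^2,
\end{equation}
where $y$ ranges over the at most $|v|$ distinct keys contained in $v$.

Let $\ell(y)$ be the least $\ell$ such that $y = \psi(u)$ for some
$u\in V\setminus\{v\}$ in the subtree rooted at $v_\ell$, and let
$\ell(y)=\infty$ if there is none. By the choice of $v$, we have
$\ell(y)\ge1$. For the same reason, the subtree rooted at $v_\ell$ has
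at most $1+d+\cdots+d^\ell \le 2d^\ell$ nodes of $V$. So for finite
$\ell$, at most $2d^\ell$ keys have $\ell(y)=\ell$.

The event $E_\psi$ does not involve $h(y,v_j)$ for $j<\ell(y)$, so the
first $\ell(y)$ digits of $s_v(y)$ remain uniformly random. If these
digits cover all of $f_v(y)$, the term for $y$ in \eqref{eq:step} equals
$1/(d^3|v|)$. Otherwise it is at most $d^{-3\ell(y)}$. The sum is
therefore at most
\[
|v|\cdot\frac{1}{d^3|v|} + \sum_{\ell\ge1} 2d^\ell\cdot d^{-3\ell}
\;=\; \frac1{d^3} + \frac{2}{d^2-1} \;\le\; \frac3{d^2}. \qedhere
\]
\end{proof}

\paragraph{The number of visited nodes.}
Let $P$ consist of the path from the root to the open leaf and, if $x$
is in the log, the path from the root to the leaf with its latest
entry. Then $|P| \le 2(H+1)$, and $P$ does not depend on $h$. A visited
node outside $P$ is complete and accepts $x$. It does not contain $x$,
because it lies wholly after every entry with key $x$.

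Suppose that the search visits at least $k$ nodes. The first $k$ form a
subtree $S$ containing the root. The set $S\setminus P$ consists of at
least $k-2(H+1)$ complete nodes not containing $x$, and $E_\phi$ occurs
for some witness map $\phi$ for this set. There are at most $(4d)^k$
choices of $S$: at most $4^k$ shapes as an ordered tree, and $d$
positions for each node under its parent. By Lemma~\ref{lem:witness},
summing over all such pairs $(S,\phi)$ bounds the probability by
\begin{equation}\label{eq:union}
\sum_{S,\phi}\Pr[E_\phi]
\;\le\; (4d)^k\Big(\frac3{d^2}\Big)^{k-2(H+1)}
\le\; \Big(\frac{12}{d}\Big)^k d^{4(H+1)}
\;\le\; d^{\,4(H+1)-k/10},
\end{equation}
where we used $12 \le d^{9/10}$ for $d\ge16$. This is at most
$\frac12 n^{-c}$ for
\[
k \;=\; 40(H+1) + \big\lceil 10\log_d (2n^c)\big\rceil
\;=\; O(\log_\lambda n).
\]

\paragraph{A hash function that fits in cache.}
We take $h$ from a small-bias space \cite{NN}, using the powering
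construction of \cite{AGHP}. The data structure evaluates $h(y,v)$ only
when $v$ is in the subtree of the root or is one of its first $O(\lg n)$
ancestors. Over all possible keys $y$, these digits have $J = 2^{O(w)}$
bits, which we number from $0$ to $J-1$. Choose independent uniform
$\alpha,\beta \in \mathrm{GF}(2^q)$, and let bit $j$ be the inner
product $\langle\alpha^j,\beta\rangle$ over $\mathrm{GF}(2)$.

A nonzero linear form $\chi$ in these bits equals
$\langle Q(\alpha),\beta\rangle$ for a nonzero polynomial $Q$ of degree
less than $J$. So the expectation of $(-1)^\chi$ is
$\Pr[Q(\alpha)=0] \le J/2^q$, compared with $0$ for truly random bits.
Each event $E_\phi$ says that certain linear forms vanish, so its
indicator is the average of $(-1)^\chi$ over all $\chi$ in their span.
Hence $\Pr[E_\phi]$ grows by at most $J/2^q$. The sum \eqref{eq:union}
has at most $(4dN)^k = 2^{O(\lg^2 n)}$ terms, so for a suitable
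$q = O(w+\lg^2 n)$ it remains at most $n^{-c}$. The function is stored
and evaluated in $O(q)$ bits, which is $O(\lg n) = o(M)$ words of
cache. The same function serves all phases.

\subsection{Putting everything together}\label{sec:all}

The first $t$ updates of a phase cost $O(t\lambda/B)$ in the tree
(\S\ref{sec:cost}), and the rebuilding after $N$ updates costs
$O(N\lambda/B)$ (\S\ref{sec:phases}). The B-tree, the log, the lists and
the bitmaps occupy $O(n)$ words. These bounds, and the correctness of
the answers, hold for every $h$.

With probability at least $1-n^{-c}$, a query visits $O(\log_\lambda n)$
nodes (\S\ref{sec:prob}) and spends constant time on each. It may then
search the B-tree in time $O(\log_B n)$, which is $O(\log_\lambda n)$
because $\lambda\le B$. This proves Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:ip}. \qed

\end{document}
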